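\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sw}{\operatorname{Sw}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{A formula for generalized Hasse-Herbrand functions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

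\begin{abstract}
Consider complete discrete valuation fields $K\subset L$ of characteristic $p>0$, where $K$ has perfect residue field and $L$ has arbitrary residue field. A theorem of Leal states that the generalized Hasse-Herbrand function $\psi^{\ab}_{L/K}$ is continuous, piecewise linear, increasing and convex, with integer slopes and integer values at integers.

We give a short proof by computing the function. It is the maximum of finitely many affine functions with integer coefficients, which can be read off from the expansion in $L$ of a prime element of $K$.
\end{abstract}

\section{Introduction}

For a finite Galois extension $L/K$ of local fields, the Hasse-Herbrand function $\psi_{L/K}$ converts the upper numbering of the ramification groups into the lower numbering (\cite[Chapter IV, \S3]{serre}). It also measures how much the Swan conductor of a character can grow under restriction from $K$ to $L$.

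In \cite{leal1}, Leal used the second description to define a function $\psi^{\ab}_{L/K}$ for extensions that may be transcendental, and in which $L$ may have imperfect residue field. The purpose of this paper is to give a simpler proof of her main result on this function in positive characteristic, \cite[Theorems 1.1 and 1.2]{leal2}:

\begin{theorem}[Leal]\label{theorem:main}
Suppose that $L/K$ is an extension of complete discrete valuation fields of characteristic $p>0$ and that $K$ has perfect residue field. Then:
\begin{enumerate}[(i)]
\item $\psi^{\ab}_{L/K}$ is a continuous, piecewise linear, strictly increasing and convex bijection of $[0,\infty)$ onto itself.
\item It maps $\Z_{\geq0}$ into $\Z_{\geq0}$ and $\Q_{\geq0}$ into $\Q_{\geq0}$.
\item All its one-sided derivatives are integers.
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the one in \cite{leal2}. It uses a refined Swan conductor to express $\psi^{\ab}_{L/K}$ as the supremum of an infinite family of rescaled classical $\psi$-functions, attached to extensions of $L$ with perfect residue field. This gives convexity. Piecewise linearity then requires the formula of \cite{leal1} for large arguments, a compactness argument and a passage to the limit, and integrality is proved separately.

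We obtain all the assertions at once from a formula. Write $L=l((\pi_L))$ and $e=e(L/K)$. Sorting the terms of the expansion of a prime element $\pi$ of $K$ according to how many $p$-th roots can be extracted from them, we get
\[
\pi=f_0+f_1^{p}+\dots+f_r^{p^r},\qquad p^r\mid e,
\]
where no nonzero $f_j$ has a $p$-th power as its leading term. The precise definition is in Section~\ref{sec:properties}. We prove in Theorem~\ref{theorem:formula} that
\begin{equation}\label{eq:intro}
\psi^{\ab}_{L/K}(t)=\max_{f_j\neq0}\frac{et-i_j}{p^j},\qquad\text{where } i_j=p^jv_L(f_j)-e.
\end{equation}
Theorem~\ref{theorem:main} is then immediate. The proof of \eqref{eq:intro} consists in splitting a Witt vector into a telescoping sum that mirrors the decomposition of $\pi$, and removing $j$ Frobenius twists from the $j$-th summand. Beyond elementary facts on complete fields and Witt vectors, it uses only the Artin-Schreier-Witt description of Kato's filtration. It needs no differential forms, no property of the classical $\psi$-function, and no result of \cite{leal1} or \cite{leal2}. Inseparable extensions need no separate treatment.

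The shape of \eqref{eq:intro} comes from the work of Fried \cite{fried} and Heiermann \cite{heiermann}. For a finite, separable, totally ramified extension of fields with perfect residue field, the numbers $\min_{j'\leq j}i_{j'}$ are their \emph{indices of inseparability}. In that case \eqref{eq:intro}, read for the classical function, is equivalent to \cite[Corollary 6.11]{heiermann}; see also Keating \cite[\S2]{keating}, who studies the effect of tame base change on these indices. What we add is the version for arbitrary $L$ and a direct proof in terms of characters. Simplifying an Artin-Schreier equation by extracting $p$-th roots is a classical device, found in Hasse \cite{hasse}.

In Section~\ref{sec:cases}, we recover from \eqref{eq:intro} the special cases computed in \cite[\S4]{leal2}.

\begin{notation}
All fields have characteristic $p>0$. If $E$ is a complete discrete valuation field, we write $v_E$ for its normalized valuation, $\OO_E$ for its valuation ring, $\m_E$ for the maximal ideal, and $H^1(E)$ for $H^1(E,\Q/\Z)$. The subfield of $p^j$-th powers is $E^{p^j}$. We put $U^1_E=1+\m_E$. By Hensel's lemma, $(1+z)^t\in U^1_E$ is defined for $z\in\m_E$ and $t\in\Z_{(p)}$, and it is congruent to $1+tz$ modulo $z^2$.

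The extension $L/K$ is always as in Theorem~\ref{theorem:main}. Its residue extension is $l/k$, and its ramification index is $e=e(L/K)$.
\end{notation}

\section{Definition and standard facts}

Let $E$ be a complete discrete valuation field. Following Brylinski \cite{brylinski}, for a Witt vector $a=(a_{h-1},\dots,a_0)\in W_h(E)$ we put
\[
v_E(a)=\min_i p^iv_E(a_i).
\]
The polynomials that define addition and subtraction of Witt vectors are isobaric, so $v_E(a\pm b)\geq\min\{v_E(a),v_E(b)\}$. The Frobenius $F$ raises each component to the $p$-th power, so $v_E(Fa)=pv_E(a)$.

Artin-Schreier-Witt theory provides a homomorphism $W_h(E)\to H^1(E)$, $a\mapsto\chi_a$, which is compatible with extension of $E$. Its kernel is $(F-1)W_h(E)$ and its image is the $p^h$-torsion. The map $V:W_h(E)\to W_{h+1}(E)$, which inserts a zero on the left, changes neither $\chi_a$ nor $v_E(a)$.

For an integer $n\geq0$, Kato's subgroup $\fil_nH^1(E)$ consists of the sums $\chi'+\chi_a$, where $\chi'$ has order prime to $p$ and $a$ is a Witt vector of any length with $v_E(a)\geq-n$ (\cite[\S\S2--3]{kato}). The Swan conductor $\sw\chi$ is the least $n\geq0$ with $\chi\in\fil_nH^1(E)$.

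\begin{definition}[{\cite[\S5]{leal1}, \cite[\S2]{leal2}}]\label{def:psi}
Suppose that $k$ is algebraically closed, and let $s,t\in\Z_{(p)}$ be nonnegative. Say that $s$ \emph{bounds} $t$ if
\[
\sw\chi\leq e(K'/K)t\quad\Longrightarrow\quad\sw\chi_{L'}\leq e(L'/L)s
\]
whenever $K'/K$ is a finite tame extension, $L'=LK'$, $\chi\in H^1(K')$, and both $e(K'/K)t$ and $e(L'/L)s$ are integers. Then $\psi^{\ab}_{L/K}(t)$ is the infimum of the $s$ that bound $t$. For real $t\geq0$, one sets
\[
\psi^{\ab}_{L/K}(t)=\sup\{\psi^{\ab}_{L/K}(t'):t'\in\Z_{(p)},\ 0\leq t'\leq t\}.
\]
For general perfect $k$, the function $\psi^{\ab}_{L/K}$ is that of $\widehat{LK_{\mathrm{ur}}}/\widehat{K_{\mathrm{ur}}}$, where $K_{\mathrm{ur}}$ is the maximal unramified extension of $K$.
\end{definition}

Call $x\in E^\times$ \emph{reduced} if its class in the group $E^\times/(E^\times)^pU^1_E$, which is killed by $p$, is nontrivial. A Laurent series is reduced exactly when its leading term is not a $p$-th power. The next two lemmas are standard, and we include their proofs.

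\begin{lemma}\label{lemma:reduced}
Let $x\in E^\times$ be reduced.
\begin{enumerate}[(i)]
\item $x$ remains reduced in every finite extension $E'/E$ of degree prime to $p$.
\item If $v_E(x)<0$, then $\sw\chi_x=-v_E(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x\in(E'^\times)^pU^1_{E'}$, taking norms gives $x^{[E':E]}\in(E^\times)^pU^1_E$, which is impossible.

(ii) Otherwise the vector $\underline{x}=(0,\dots,0,x)$, of some length, equals $a+Fc-c$ with $v_E(a)>v_E(x)$. Then $v_E(Fc-c)=v_E(x)<0$, which forces $v_E(c)=v_E(x)/p>v_E(x)$. Hence $Fc-\underline{x}=c-a$ has valuation greater than $v_E(x)$. Its last component is $c_0^p-x$, so $x\in c_0^pU^1_E$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:witt}
Let $a,b\in W_h(E)$ and let $d\geq0$ be an integer. If $b_i=u_ia_i$ with $v_E(u_i-1)\geq d$ for every $i$, then $v_E(a-b)\geq v_E(a)+d$.
\end{lemma}
\begin{proof}
With $[x]=(x,0,\dots,0)$, we have
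\[
a-b=\sum_iV^{h-1-i}\bigl([a_i](1-[u_i])\bigr),
\]
where the $i$-th product is taken in $W_{i+1}(E)$. The vector $1-[u_i]=(w_i,\dots,w_0)$ vanishes in $W_{i+1}(\OO_E/\m_E^d)$, so its components lie in $\m_E^d$. The product is $(a_iw_i,a_i^pw_{i-1},\dots,a_i^{p^i}w_0)$, whose valuation is at least $p^iv_E(a_i)+d$.
\end{proof}

\section{The formula and the fundamental properties}\label{sec:properties}

Choose an identification $L=l((\pi_L))$ and a prime element $\pi$ of $K$, and expand
\[
\pi=\sum_{n\geq e}c_n\pi_L^n,\qquad c_n\in l,\quad c_e\neq0.
\]
Let $r$ be the largest integer such that the leading term $c_e\pi_L^e$ is a $p^r$-th power. Then $p^r\mid e$. For $0\leq j\leq r$, let $\pi_j$ be the sum of those terms $c_n\pi_L^n$ that are $p^j$-th powers. Thus
\[
\pi_0=\pi,\qquad \pi_j\in L^{p^j},\qquad \pi_j/\pi\in U^1_L.
\]
Put $\pi_{r+1}=0$, define $f_0,\dots,f_r\in L$ by
\[
f_j^{p^j}=\pi_j-\pi_{j+1},
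\]
and let $J=\{j:f_j\neq0\}$. For $j\in J$, the leading term of $\pi_j-\pi_{j+1}$ is not a $p^{j+1}$-th power, so \emph{$f_j$ is reduced}. Set
\[
i_j=p^jv_L(f_j)-e,\qquad\lambda_j(t)=\frac{et-i_j}{p^j},\qquad\Psi(t)=\max_{j\in J}\lambda_j(t).
\]
We have $r\in J$, $i_r=0$, and $i_j>0$ for the other $j\in J$. In particular, $\Psi$ is a continuous, increasing function with $\Psi(0)=0$.

\begin{theorem}\label{theorem:formula}
We have $\psi^{\ab}_{L/K}(t)=\Psi(t)$ for every real $t\geq0$.
\end{theorem}
\begin{proof}
Passing to $\widehat{LK_{\mathrm{ur}}}/\widehat{K_{\mathrm{ur}}}$ replaces $l$ by a separable algebraic extension. This does not affect which terms of $\pi$ are $p^j$-th powers, so we may assume that $K=k((\pi))$ with $k$ algebraically closed.

The finite tame extensions of $K$ are then the fields $K'=k((\tau))$ with $\tau^m=\pi$ and $p\nmid m$. For such a field, put $L'=LK'$ and $e'=e(L'/L)$. Since $K'/K$ is Galois, $[L':L]$ divides $m$. By Lemma~\ref{lemma:reduced}(i), the $f_j$ with $j\in J$ are therefore reduced in $L'$. On $L'$ and its Witt vectors we use the valuation $v=v_{L'}/e'$, which extends $v_L$ and satisfies $v(\tau)=e/m$.

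\medskip
\noindent\emph{Step 1: a telescoping sum.}
For $0\leq j\leq r$, put $\tau_j=\tau\cdot(\pi_j/\pi)^{1/m}\in L'$. Since $\tau_j^m=\pi_j$ is a $p^j$-th power and $p\nmid m$, the element $\tau_j$ lies in $L'^{p^j}$. This subfield is closed and contains $k$. Substituting $\tau_j$ for $\tau$ therefore defines an embedding
\[
\sigma_j:K'\longrightarrow L'^{p^j}
\]
that preserves $v$, and $\sigma_0$ is the inclusion. Put $\sigma_{r+1}=0$, and apply these maps to Witt vectors componentwise. For $a\in W_h(K')$, the difference $\sigma_ja-\sigma_{j+1}a$ lies in $W_h(L'^{p^j})$, so there is a unique $D_ja\in W_h(L')$ with
\[
F^j(D_ja)=\sigma_ja-\sigma_{j+1}a.
\]
It is zero for $j\notin J$. Summing gives $a=\sum_{j\in J}F^j(D_ja)$. As $F$ does not change the character of a Witt vector,
\begin{equation}\label{eq:telescope}
(\chi_a)_{L'}=\chi_b,\qquad\text{where } b=\sum_{j\in J}D_ja.
\end{equation}

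\medskip
\noindent\emph{Step 2: if $\chi\in H^1(K')$ and $\sw\chi\leq mt$, then $\sw\chi_{L'}\leq e'\Psi(t)$.}
We first check that
\begin{equation}\label{eq:close}
v(\sigma_jx-\sigma_{j+1}x)\geq v(x)+i_j\qquad(x\in K',\ j\in J).
\end{equation}
For $j=r$ this is clear. For $j<r$ and $n\in\Z$, we have
\begin{equation}\label{eq:binomial}
\tau_j^n-\tau_{j+1}^n=\tau_{j+1}^n\bigl((1+z_j)^{n/m}-1\bigr),\qquad\text{where } z_j=f_j^{p^j}/\pi_{j+1}.
\end{equation}
Since $v(z_j)=i_j>0$, this proves \eqref{eq:close} for $x=\tau^n$, and hence, term by term, for every $x\in k((\tau))$.

Characters of order prime to $p$ do not affect Swan conductors, so we may assume that $\chi=\chi_a$ with $v_{K'}(a)\geq-mt$, that is, $v(a)\geq-et$. By \eqref{eq:close}, Lemma~\ref{lemma:witt} applies to $\sigma_ja$ and $\sigma_{j+1}a$ with $d=e'i_j$. It gives
\[
v(D_ja)\geq\frac{v(a)+i_j}{p^j}\geq-\lambda_j(t).
\]
Thus $v(b)\geq-\Psi(t)$ in \eqref{eq:telescope}, which proves the claim.

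\medskip
\noindent\emph{Step 3: the bound is attained for a dense set of $t$.}
Call $t>0$ \emph{generic} if $t\in\Z_{(p)}^\times$ and the numbers $\lambda_j(t)$, $j\in J$, are distinct. The $\lambda_j$ have distinct slopes, so the generic numbers are dense in $[0,\infty)$. Suppose that $t$ is generic and that $n=mt$ is an integer, necessarily prime to $p$. We claim that $a=\tau^{-n}\in W_1(K')$ satisfies
\begin{equation}\label{eq:sharp}
\sw(\chi_a)_{L'}=e'\Psi(t).
\end{equation}

For $j=r$, we have $(D_ra)^m=f_r^{-n}$. For $j\in J$ with $j<r$, formula \eqref{eq:binomial} with exponent $-n$ gives
\[
(D_ja)^{p^j}\in\bigl(-t\,\tau_{j+1}^{-n-m}\bigr)\,f_j^{p^j}\,U^1_{L'},
\]
where $t$ is read in $\mathbb{F}_p^\times$. The factor in parentheses is a nonzero $p^{j+1}$-th power, so $D_ja\in f_j\,(L'^\times)^pU^1_{L'}$. In both cases, these formulas show that $D_ja$ is reduced and that $v(D_ja)=-\lambda_j(t)$.

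Since these valuations are distinct, the sum $b$ in \eqref{eq:telescope} is the product of its dominant summand and an element of $U^1_{L'}$. So $b$ is reduced and $v(b)=-\Psi(t)<0$. Now \eqref{eq:sharp} follows from Lemma~\ref{lemma:reduced}(ii).

\medskip
\noindent\emph{Conclusion.}
Let $s,t\in\Z_{(p)}$ be nonnegative. If $s\geq\Psi(t)$, then $s$ bounds $t$ by Step 2. If $s<\Psi(t)$, choose a generic $t_0\leq t$ with $s<\Psi(t_0)$. Let $N$ be a common denominator of $s$, $t$ and $t_0$ that is prime to $p$, and take $m$ to be $N$ times the prime-to-$p$ part of $e$. Since $m$ divides $e(L'/K)=ee'$, we have $N\mid e'$. Hence $mt$, $mt_0$ and $e's$ are integers. By Step 3, the character $\chi$ of $\tau^{-mt_0}$ satisfies
\[
\sw\chi\leq mt\qquad\text{and}\qquad\sw\chi_{L'}=e'\Psi(t_0)>e's,
\]
so $s$ does not bound $t$. Therefore $\psi^{\ab}_{L/K}(t)=\Psi(t)$ for nonnegative $t\in\Z_{(p)}$. As $\Psi$ is continuous and increasing, Definition~\ref{def:psi} gives the same equality for all real $t\geq0$.
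\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $j\in J$, we have $p^j\mid e$. Thus $\lambda_j$ has positive integer slope $e/p^j$ and integer constant term $e/p^j-v_L(f_j)$. A maximum of finitely many such functions is continuous, piecewise linear, strictly increasing, unbounded and convex. It takes integers to integers and rationals to rationals, and each of its one-sided derivatives is one of the slopes. Since $\psi^{\ab}_{L/K}=\Psi$ and $\Psi(0)=0$, the theorem follows.
\end{proof}

\begin{remark}
The formula says more than Theorem~\ref{theorem:main}. The graph of $\psi^{\ab}_{L/K}$ has at most $r$ corners, where $p^r\mid e$, and every slope has the form $e/p^j$.
\end{remark}

\section{\texorpdfstring{Computation of $\psi^{\ab}_{L/K}$ in special cases}{Computation of psi in special cases}}\label{sec:cases}

Nothing in this section is needed for Theorem~\ref{theorem:main}. We keep the notation of Section~\ref{sec:properties}.

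\subsection{\texorpdfstring{Ramification index prime to $p$}{Ramification index prime to p}}

If $p\nmid e$, then $r=0$, and Theorem~\ref{theorem:formula} reads $\psi^{\ab}_{L/K}(t)=et$. For arbitrary $e$, the slope at the origin is $e/p^r$. Hence $\psi^{\ab}_{L/K}(t)=et$ for all $t$ if and only if $\pi$ is reduced in $L$.

\subsection{Separable extensions}

Let $\hat\Omega^1_{\OO_L}(\log)$ be the completed module of differentials with log poles. It is torsion-free, and its reduction modulo $\m_L$ is $\Omega^1_l\oplus l\,d\log\pi_L$. For separable $L/K$, the invariant $\delta_\tor(L/K)$ of \cite{leal1} is the length of the torsion submodule of $\hat\Omega^1_{\OO_L}(\log)/\OO_L\,d\log\pi$.

\begin{proposition}\label{prop:cases}
Suppose that $L/K$ is separable, and write $\delta=\delta_\tor(L/K)$. Then $0\in J$ and $i_0=\delta$. Moreover:
\begin{enumerate}[(i)]
\item $\psi^{\ab}_{L/K}(t)=et-\delta$ for $t\geq p\delta/((p-1)e)$.
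\item If $p^2\nmid e$, then $\psi^{\ab}_{L/K}(t)=\max\{et/p,\ et-\delta\}$ for all $t\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Separability gives $\pi\notin L^p$, so $f_0\neq0$. From $d\pi=df_0$ we get
\[
d\log\pi=(f_0/\pi)\,d\log f_0.
\]
If $c\pi_L^n$ is the leading term of $f_0$, then $d\log f_0$ reduces modulo $\m_L$ to $d\log c+n\,d\log\pi_L$. This is nonzero because $f_0$ is reduced. Hence $\delta=v_L(f_0/\pi)=i_0$.

In the range of (i), we have $\lambda_j(t)\leq et/p\leq\lambda_0(t)$ for every $j\geq1$ in $J$. In (ii), either $r=0$ and $\delta=0$, or $r=1$ and $\lambda_1(t)=et/p$. Both statements now follow from Theorem~\ref{theorem:formula}.
\end{proof}

Part (i) recovers the characteristic $p$ case of \cite[Theorem 5.4]{leal1}. Part (ii) with $e=p$ contains \cite[Theorem 4.4]{leal2}, where $L$ is also assumed to be cyclic and totally ramified of degree $p$ over a subfield $L_0$ with $e(L_0/K)=1$.

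\subsection{An example with imperfect residue field}

Take $l=k(T)$, and embed $K=k((\pi))$ in $L=l((\pi_L))$ by
\[
\pi=\pi_L^{p^2}+T^p\pi_L^{2p^2}+T\pi_L^{3p^2}.
\]
Here $r=2$, $f_2=\pi_L$, $f_1=T\pi_L^{2p}$ and $f_0=T\pi_L^{3p^2}$, so
\[
\psi^{\ab}_{L/K}(t)=\max\{t,\ pt-p,\ p^2t-2p^2\}.
\]
The corners are at $p/(p-1)$ and $(2p-1)/(p-1)$. Both come from the imperfection of $l$: if $l$ is replaced by its perfect closure, then $\pi$ becomes a $p^2$-th power and the function becomes the identity.

\end{document}
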